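\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof that percolated expanders contain long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that every set of exactly $k$ vertices of a graph $G$ has at least $kd$ neighbours, and keep each edge with probability $(1+\eps)/d$. Hollom showed that, for $\eps\ge\eps_0(d)$, a cycle of length $\Omega_\eps(kd)$ survives with probability at least $1-\exp(-\Omega_\eps(k/d))$. We give a short, self-contained proof, based on one extra rule for depth-first search and a deterministic double count. It also lowers the failure probability to $\exp(-\Omega_\eps(kd))$.
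\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $G$ be a finite graph, and let $G_p$ be the random subgraph in which each edge is kept independently with probability $p$. Which properties of $G$ force a long path or cycle in $G_p$? For complete graphs this goes back to Ajtai, Koml\'os and Szemer\'edi \cite{AKS}. When $G$ has minimum degree $d$ and $p=(1+\eps)/d$, Krivelevich and Sudakov \cite{KSu} used depth-first search (DFS) to find a path of length $\Omega_\eps(d)$, and Krivelevich and Samotij \cite{KSa} found a cycle of that order. Hou and Yin \cite{HY} have recently shown that average degree $d$ suffices.

Degree conditions cannot give lengths of larger order than $d$. Neither can edge expansion, as Diskin, Erde, Kang and Krivelevich \cite{DEKK} observed. This led Collares, Diskin, Erde and Krivelevich \cite{CDEK} to the following condition, in which $N(S)$ is the set of vertices outside $S$ with a neighbour in $S$.

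\begin{definition}
An \emph{$(=k,d)$-vertex expander} is a graph on at least $k$ vertices in which $|N(S)|\ge kd$ whenever $|S|=k$.
\end{definition}

They found a path of length $\Omega_\eps(kd)$ in $G_p$ under this condition, and conjectured that there is also a cycle of that order. Hollom proved this in the following form, where the asymptotics are as $k\to\infty$.

\begin{theorem}[\cite{Hol}, Theorem 1.3]
\label{thm:main}
For every $d>1$ there is $\eps_0(d)>0$ with the following property. If $\eps\ge\eps_0(d)$, $p=(1+\eps)/d\le 1$ and $G$ is an $(=k,d)$-vertex expander, then with probability at least $1-\exp(-\Omega_\eps(k/d))$ there is a cycle of length $\Omega_\eps(kd)$ in $G_p$.
\end{theorem}

We give a simpler proof of Theorem~\ref{thm:main}. Its explicit form, Theorem~\ref{thm:technical}, has the same cycle length as that in \cite{Hol}. The failure probability improves to $\exp(-\Omega_\eps(kd))$, and the order of $\eps_0(d)$ improves from $d^{-1/2}$ to $d^{-1}$. We do not need $k$ to be large compared with $d$, and the case $k=1$ is the result of Krivelevich and Samotij mentioned above.

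Section~\ref{sec:prelim} describes the search and Section~\ref{sec:proof} completes the proof. No outside results are used. Section~\ref{sec:conclusion}, which is not needed for Theorem~\ref{thm:main}, adapts the argument to answer a question from \cite{Hol}.

\subsection{Proof outline}

The framework is Hollom's. A DFS in a first round of percolation builds a forest $F$. An edge of $G$ is \emph{long} if its ends are far apart in one tree of $F$, and if there are many long edges then sprinkling closes a long cycle. (Such edges also appear in \cite{KSa,Rio}.) As in \cite{CDEK,Hol}, we apply expansion to blocks of $k$ processed vertices. Roughly speaking, each neighbour of a block gives a failed query or a long edge, unless it is close to the block in $F$. The difficulty is to bound the number of close vertices.

Hollom does this by showing that the active path grows at a steady rate. In a large graph the growth is sometimes interrupted by bad luck. He therefore distinguishes good and bad blocks, keeps a supply of safe vertices to which the search can retreat, and controls the process by a six-part induction.

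We keep his idea of retreating, but trigger it by the shape of $F$: \emph{whenever too many vertices are close to the end of the active path, we abandon a fixed length of that path}. Then all balls in $F$ are small by construction. Few vertices are abandoned, because different retreats are caused by disjoint sets of vertices. Both facts hold whatever the answers to the queries, so we never need to follow the growth of the path. A single count in the final forest shows that every run has either many long edges or an improbably large number of failed queries.

\section{Preliminary results}
\label{sec:prelim}

\subsection{Depth-first search}

Fix integers $\ell\ge1$ and $1\le m\le|V(G)|$, and an ordering of $V(G)$. The search builds a rooted forest $F$, initially empty, by \emph{querying} edges of $G$. The answer is \emph{positive} if the edge is in the subgraph being explored, and \emph{negative} otherwise. We write $U=V(G)\setminus V(F)$. The vertices of $F$ are divided into a stack $A$ of \emph{active} vertices, a set $W$ of \emph{processed} vertices and a set $T$ of \emph{trashed} vertices. All distances are measured in $F$, and are infinite between different trees.

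At each step, apply the first of the following rules that is applicable. Here $v$ denotes the top vertex of $A$.
\begin{enumerate}[label=(R\arabic*),itemsep=0pt]
\item\label{r:root} If $A$ is empty, stop if $F$ has at least $m$ vertices. If it has fewer, add the first vertex of $U$ to $F$ as a new root and push it onto $A$.
\item\label{r:trash} If at least $m$ vertices of $F$ are at distance less than $2\ell$ from $v$, move the top $4\ell$ vertices of $A$ to $T$ (or all of $A$, if it has fewer).
\item\label{r:query} If there is an unqueried edge $vu$ with $u\in U$, query the first one. If the answer is positive, add $u$ to $F$ as a child of $v$ and push it onto $A$.
\item\label{r:done} Move $v$ from $A$ to $W$.
\end{enumerate}

No edge is queried twice and no vertex is pushed twice, so the search stops. As in ordinary DFS, $A$ is always the path from a root to $v$. The descendants of a vertex (which include the vertex itself) are those that join $F$ while it is active, so they join consecutively. The distance between two vertices does not change once both are in $F$.

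A \emph{run} is a complete execution of the search. It is determined by its sequence of answers. From now on $F$, $W$ and $T$ refer to the end of a run, unless we specify a time. Put
\[
n=|V(F)|=|W|+|T|.
\]
By \ref{r:root}, we have $n\ge m$, and fewer than $m$ vertices of $F$ lie outside its last tree. For $u\in V(F)$, let $D(u)$ be the set of vertices at distance at most $\ell$ from $u$. This set spans a subtree of $F$.

\subsection{The shape of the forest}

\begin{lemma}
\label{lem:shape}
In every run, $|D(u)|\le m$ for all $u\in V(F)$, and $|T|\le 4\ell n/m$.
\end{lemma}

\begin{proof}
Suppose that $|D(u)|>1$, and let $w$ be the last vertex of $D(u)$ to join $F$. Its only $F$-neighbour in $D(u)$ is its parent $v$, so all of $D(u)\setminus\{w\}$ is within distance $2\ell-1$ of $v$. Rule \ref{r:trash} did not apply when $vw$ was queried, and hence $|D(u)|-1<m$.

After \ref{r:trash} is applied at $v$, every later active vertex is at distance at least $4\ell$ from $v$. Indeed, a path to it from $v$ must first pass through the $4\ell$ vertices just trashed, and there is no such path if $A$ was emptied. So the sets of at least $m$ vertices that trigger different applications of \ref{r:trash} are disjoint. There are therefore at most $n/m$ applications, and each trashes at most $4\ell$ vertices.
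\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We prove the following explicit statement.

\begin{theorem}
\label{thm:technical}
Let $G$ be an $(=k,d)$-vertex expander and let $p=(1+3\eps)/d$, where $20/d\le\eps\le1/2$ and $\eps^2kd\ge100$. Then $G_p$ contains a cycle of length at least $\eps^2kd/100$ with probability at least $1-\exp(-\eps^3kd/75)$.
\end{theorem}

For comparison, \cite[Theorem 3.1]{Hol} gives the same length at the same $p$, with failure probability $2\exp(-\eps^2k/(200d))$. It assumes $\eps\ge300d^{-1/2}$, which implies both of our lower bounds on $\eps$. The bound $\eps\le1/2$ is implicit there, in the proof of Lemma 3.2, and complete graphs show that some upper bound is needed.

To deduce Theorem~\ref{thm:main} for $d\ge40$, take $\eps_0(d)=60/d$, apply Theorem~\ref{thm:technical} with $\min\{\eps/3,1/2\}$ in place of $\eps$, and use monotonicity in $p$. For $d<40$, the threshold $\eps_0(d)=900d^{-1/2}$ from \cite{Hol} forces $p>1$, so there is nothing to prove. (Proposition~\ref{prop:all} gives a non-vacuous statement for these $d$ too.)

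Call an edge of $G$ \emph{long} if its ends lie in the same tree of $F$ at distance greater than $\ell$. For a given run, let $x$ and $y$ be the numbers of positive and negative answers, and let $z$ be the number of long edges. Note that $x\le n$.

\begin{lemma}
\label{lem:count}
If $G$ is an $(=k,d)$-vertex expander, then every run with $|W|\ge k$ satisfies
\[
y+2z\ge(d-2m/k)|W|-2n.
\]
\end{lemma}

\begin{proof}
Arrange the vertices of $W$ around a circle, in the order in which they joined $F$. Each of the $|W|$ positions starts a \emph{block} of $k$ consecutive vertices, and each vertex of $W$ lies in $k$ blocks. By expansion, there are at least $kd|W|$ pairs $(B,u)$ in which $B$ is a block and $u\in N(B)$. Call such a pair \emph{close} if $u\in V(F)$ and $D(u)$ meets $B$.

We claim that at most $2kn+m|W|$ pairs are close. Given a close pair, take $w\in B\cap D(u)$, and let $a$ be the vertex of $D(u)$ nearest to the root. Then $a$ depends only on $u$, and $w$ is a descendant of $a$. There are two cases.
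\begin{itemize}[itemsep=0pt]
\item Some vertex of $B$ is not a descendant of $a$. The descendants of $a$ in $W$ form an arc of the circle, and $B$ straddles one of its two ends. For each $u$ there are at most $2k$ such blocks.
\item Every vertex of $B$ is a descendant of $a$. Then the deepest common ancestor $r$ of $B$ lies on the path from $a$ to $w$. This path is contained in $D(u)$, so $u\in D(r)$. For each $B$ there are at most $m$ such vertices $u$, by Lemma~\ref{lem:shape}.
\end{itemize}
This proves the claim.

Discard the close pairs, and also the at most $m|W|$ pairs in which $u$ lies in a tree of $F$ other than the last. For each remaining pair, choose $w\in B$ adjacent to $u$ in $G$, and consider the moment when $w$ was moved to $W$. If $u$ was still in $U$, then $wu$ had received a negative answer. Otherwise $u$ had already joined the last tree. In that case $w$ is in the last tree too, and $wu$ is long because the pair is not close.

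Each ordered pair $(w,u)$ is chosen at most $k$ times. In the first case the edge determines the order, since $w$ left $U$ while $u$ was still there. Hence
\[
ky+2kz\ge kd|W|-2m|W|-2kn.\qedhere
\]
\end{proof}

The only probabilistic step is a standard change of measure. (For a similar estimate in martingale form, see \cite[Lemma 2.5]{CMW}.)

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
Take $\ell=\lfloor\eps^2kd/100\rfloor\ge1$ and $m=\lceil\eps kd/5\rceil$. Since $\eps d\ge20$, we have $4k\le m\le\eps kd/4\le|V(G)|$. By Lemma~\ref{lem:shape}, every run has $|W|\ge(1-\eps/5)n\ge k$. Lemma~\ref{lem:count} now gives
\begin{equation}
\label{eq:count}
y+2z\ge\Bigl(1-\frac\eps2\Bigr)\Bigl(1-\frac\eps5\Bigr)dn-\frac{\eps}{10}\,dn\ge\Bigl(1-\frac{4\eps}5\Bigr)dn.
\end{equation}

Put $q=(1+2\eps)/d$ and $s=\eps/(3d)$. As $p=q+3s$, we may couple $G_p$ so that it contains independent copies of $G_{q+s}$ and $G_{2s}$. Run the search on $G_{q+s}$. Any long edge that lies in $G_{2s}$ closes a cycle of length at least $\ell+2>\eps^2kd/100$. The probability that there is no such edge is
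\begin{equation}
\label{eq:runs}
\sum_{\text{runs}}(q+s)^x(1-q-s)^y(1-2s)^z
\le\sum_{\text{runs}}q^x(1-q)^y\exp\bigl(s(x/q-y-2z)\bigr),
\end{equation}
where we used $q+s\le qe^{s/q}$, $1-q-s\le(1-q)e^{-s}$ and $1-2s\le e^{-2s}$.

Since $\eps\le1/2$, we have $x/q\le dn/(1+2\eps)\le(1-\eps)dn$. By \eqref{eq:count} and $n\ge m$, every run therefore satisfies
\[
s(x/q-y-2z)\le-\frac{s\eps dn}5=-\frac{\eps^2n}{15}\le-\frac{\eps^3kd}{75}.
\]
Finally, $\sum_{\text{runs}}q^x(1-q)^y=1$, because these terms are the probabilities of the runs when the search explores $G_q$. So \eqref{eq:runs} is at most $\exp(-\eps^3kd/75)$.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

Hollom \cite[Question 4.1]{Hol} asks how small $\eps_0(d)$ can be when $d$ is fixed and $k\to\infty$. The same search shows that every $\eps>0$ works, if we accept worse constants. The main change is to reorder $W$ by a layering argument in the style of Baker \cite{Bak}.

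\begin{proposition}
\label{prop:all}
Fix $d>1$ and $1/d<p\le1$. If $G$ is an $(=k,d)$-vertex expander, then $G_p$ contains a cycle of length $\Omega_{d,p}(k)$ with probability at least $1-\exp(-\Omega_{d,p}(k))$ as $k\to\infty$.
\end{proposition}

\begin{proof}
Fix $q\in(1/d,p)$, and let $\delta>0$ be small in terms of $d$ and $q$. Put $m=\lceil\delta k\rceil$, $\ell=\lfloor\delta m/4\rfloor$ and $h=\lfloor\delta\ell\rfloor$. In \ref{r:root} only, replace $m$ by $k'=k/(1-3\delta)\le|V(G)|$. This does not affect Lemma~\ref{lem:shape}, so $|T|\le\delta n$. Define long edges and close pairs using distance $h$ in place of $\ell$.

For a residue $j$ modulo $\ell$, cut $F$ into \emph{pieces} by deleting the edges between depths $i-1$ and $i$ for all $i\equiv j$. Each piece lies in a ball of radius $\ell$, so it has at most $m$ vertices. A ball of radius $h$ is cut for at most $2h$ values of $j$. Let $W'$ consist of the vertices of $W$ whose ball of radius $h$ is not cut. By averaging, we can choose $j$ so that $|W'|\ge(1-3\delta)n\ge k$. Arrange $W'$ around a circle piece by piece, and form blocks from this arrangement.

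If $(B,u)$ is close, then the piece containing $u$ meets $B$. If this piece contains the first or last vertex of $B$, there are at most $2m$ choices of $u$ for each $B$. Otherwise $B$ contains every vertex of $W'$ in the piece. Then $u\notin W'$, as $u\notin B$, and there are at most $k$ choices of $B$ for each $u$. So at most $2m|W'|+3\delta kn$ pairs are close. Fewer than $k'$ vertices of $F$ lie outside the last tree, and the last two paragraphs of the proof of Lemma~\ref{lem:count} give
\[
y+2z\ge(d-2m/k-k'/k)|W'|-3\delta n\ge(d-1-O_d(\delta))n.
\]

Let $s=(p-q)/3$. Search in $G_{q+s}$ and sprinkle with probability $2s/(1-q)$, so that the union has edge probability at most $p$. Argue as in \eqref{eq:runs}, now using $1-q-s\le(1-q)e^{-s/(1-q)}$. The exponent for each run becomes
\[
s\Bigl(\frac xq-\frac{y+2z}{1-q}\Bigr)\le-\frac{sn}{q(1-q)}\bigl(qd-1-O_d(\delta)\bigr).
\]
As $qd>1$ and $n\ge k$, this is $-\Omega_{d,p}(k)$ for small $\delta$. Any sprinkled long edge closes a cycle of length greater than $h=\Omega_{d,p}(k)$.
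\end{proof}

\end{document}
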